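# A Short Proof of the Generalised Goursat Normal Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vassiliou's generalised Goursat normal form states that a Goursat bundle is, at generic points, locally equivalent to a partial prolongation of the contact distribution on $J^1(\mathbb R,\mathbb R^q)$. We prove it using only the Frobenius theorem, a rank count and one commutator identity. The proof is constructive. It also identifies the exact set of points at which the normal form holds, and obtains the contact coordinates by differentiating $q+1$ first integrals.

*2020 MSC:* 58A30, 58A17, 93B18

*Keywords:* Goursat normal form, derived type, Cauchy bundle, partial prolongation, contact coordinates

## 1. Introduction

Contact distributions on jet bundles have been characterised geometrically by Bryant [1], by Yamaguchi [12] and, for jets of curves, by Pasillas-Lépine and Respondek [8]. In a *partial prolongation* the components of a curve are differentiated to different orders. These distributions are the Brunovský forms of control theory, and they were studied in that setting in [2, 4, 9]. Vassiliou [10, Theorem 4.1] characterised them in terms of the derived type. Later work on explicit coordinates and on control systems with symmetry [3, 7, 11] quotes the theorem from [10].

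The proof in [10] consists of three inductions in coordinates adapted to a filtration of the tangent bundle. The first gives a semi-canonical form, the second gives block matrix formulas for iterated derivatives, and the third evaluates a Jacobian determinant.

The proof given here needs none of these computations and has two steps. First, a rank count shows that the relevant bundles in Vassiliou's filtration are the intersections $\mathcal V^{(i)}\cap\ker dx$, for a single function $x$. Second, if $X\in\mathcal V$ satisfies $Xx=1$, the identity $Y(Xf)=[Y,X]f$ shows that $X$ carries independent first integrals of each intersection to independent first integrals of the preceding one. No coordinates are used until the contact coordinates themselves have been found.

Several ingredients are borrowed. The definitions and the filtration come from [10], and the role of integrable sub-bundles of corank one is emphasised in [8], which also determines the regular points in the case of equal orders. The conclusion of the second step is known in substance. With $x$ as time, it is the linearisation theorem of Jakubczyk and Respondek [6] and Hunt, Su and Meyer [5]. In Pfaffian language it is the extended Goursat normal form [2, 4]. The idea of alternately differentiating and completing a list of functions belongs to that literature and is also used in [10]. Our contribution is the short derivation of the whole theorem. None of the results just mentioned is assumed.

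## 2. Preliminaries

All objects are smooth. We use one symbol for a bundle and its local sections, and braces for the bundle spanned by a list of vector fields. A *first integral* of $L\subset TM$ is a locally defined function annihilated by $L$. We call $L$ *integrable* if $[L,L]\subseteq L$. The Frobenius theorem is used in the following form: *if $L$ is an integrable sub-bundle, then every covector at $p$ that annihilates $L_p$ is the differential at $p$ of a first integral of $L$.*

*2.1. The derived flag.* For a sub-bundle $\mathcal V\subset TM$ put
$$\mathcal V^{(0)}=\mathcal V,\qquad \mathcal V^{(i+1)}=\mathcal V^{(i)}+[\mathcal V^{(i)},\mathcal V^{(i)}].$$
We call $\mathcal V$ *regular* if each $\mathcal V^{(i)}$ has constant rank $m_i$. The *derived length* is the least $k$ with $\mathcal V^{(k+1)}=\mathcal V^{(k)}$. Throughout, $k\geq1$ and $\mathcal V^{(k)}=TM$. The latter convention is tacit in [10] and explicit in [7]. Without it, $M$ and the model would have different dimensions.

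*2.2. Cauchy bundles.* For a sub-bundle $\mathcal W$ let
$$\operatorname{Char}\mathcal W=\{C\in\mathcal W:[C,\mathcal W]\subseteq\mathcal W\}.$$
A regular bundle $\mathcal V$ is *totally regular* if each $\operatorname{Char}\mathcal V^{(i)}$ is a sub-bundle, of constant rank $\chi^i$. The list of pairs $[m_i,\chi^i]$ is its *derived type*.

Let $C\in\operatorname{Char}\mathcal V^{(i)}$ and $Y,Z\in\mathcal V^{(i)}$. The Jacobi identity
$$[C,[Y,Z]]=[[C,Y],Z]+[Y,[C,Z]]$$
shows that $[C,[Y,Z]]\in\mathcal V^{(i+1)}$. Hence
$$\operatorname{Char}\mathcal V^{(i)}\subseteq\operatorname{Char}\mathcal V^{(i+1)}.\tag{2.1}$$
If $Y$ also lies in $\operatorname{Char}\mathcal V^{(i)}$, the same identity gives $[[C,Y],Z]\in\mathcal V^{(i)}$. So Cauchy bundles are integrable. We write
$$\operatorname{Char}\mathcal V^{(i)}_{i-1}=\mathcal V^{(i-1)}\cap\operatorname{Char}\mathcal V^{(i)},\qquad 1\le i\le k-1.$$

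*2.3. The resolvent bundle.* Let $\mathcal W$ be totally regular. The *degree* of $Y\in\mathcal W_p$ is the rank of the linear map $Z\mapsto[Y,Z]\bmod\mathcal W$ on $\mathcal W_p$. It depends only on the class of $Y$ in $\widehat{\mathcal W}=\mathcal W/\operatorname{Char}\mathcal W$. A line in $\widehat{\mathcal W}_p$ is *singular* if its degree is less than the generic degree.

**Definition 2.1** ([10]). Suppose that $\mathcal W^{(1)}=TM$, and that $\operatorname{Char}\mathcal W$, $\mathcal W$ and $TM$ have ranks $c$, $c+r+1$ and $c+2r+1$, with $r\ge2$. Then $\mathcal W$ determines a *Weber structure* if the singular lines are exactly the lines in some rank $r$ sub-bundle of $\widehat{\mathcal W}$. The preimage of that sub-bundle in $\mathcal W$ is the *resolvent bundle* $\mathcal R(\mathcal W)$. The Weber structure is *integrable* if $\mathcal R(\mathcal W)$ is.

In particular, $\mathcal R(\mathcal W)$ contains $\operatorname{Char}\mathcal W$ and has corank one in $\mathcal W$.

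## 3. Partial prolongations and Goursat bundles

Fix positive integers $k_1,\dots,k_q$ with maximum $k$, and let $\rho_j$ be the number of them equal to $j$. On the space with coordinates $x$ and $z^a_s$, where $1\le a\le q$ and $0\le s\le k_a$, the *partial prolongation of type* $\tau=\langle\rho_1,\dots,\rho_k\rangle$ is
$$\mathcal C(\tau)=\{D,\partial_{z^1_{k_1}},\dots,\partial_{z^q_{k_q}}\},\qquad D=\partial_x+\sum_{a=1}^q\sum_{s=0}^{k_a-1}z^a_{s+1}\partial_{z^a_s}.$$
For a regular bundle $\mathcal V$ of derived length $k$, put $\Delta_j=m_j-m_{j-1}$ and
$$\operatorname{deccel}(\mathcal V)=\langle\Delta_1-\Delta_2,\ \dots,\ \Delta_{k-1}-\Delta_k,\ \Delta_k\rangle .$$

**Proposition 3.1.** *The bundle $\mathcal V=\mathcal C(\tau)$ is totally regular of derived length $k$, and $\operatorname{deccel}(\mathcal V)=\tau$. Moreover:*

(a) *$\Delta_1=m_0-1$, and $\chi^i=m_i-1-\Delta_{i+1}$ for $0\le i\le k-1$;*

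(b) *$\operatorname{Char}\mathcal V^{(i)}_{i-1}$ is integrable of rank $m_{i-1}-1$ for $1\le i\le k-1$;*

(c) *if $\Delta_k>1$, then $\mathcal V^{(k-1)}$ determines an integrable Weber structure with $r=\Delta_k$;*

(d) *$x$ is a first integral of $\operatorname{Char}\mathcal V^{(k-1)}$ and, if $\Delta_k>1$, of $\mathcal R(\mathcal V^{(k-1)})$.*

*Proof.* Let $E_i=\{\partial_{z^a_s}:s\ge k_a-i\}$, an integrable bundle that annihilates $x$. The bracket $[\partial_{z^a_s},D]$ is $\partial_{z^a_{s-1}}$ for $s\ge1$ and zero for $s=0$. Therefore $\mathcal V^{(i)}=\{D\}\oplus E_i$, and $\Delta_{i+1}$ is the number of indices $a$ with $k_a>i$. This gives the derived length, the type, and $\Delta_1=q=m_0-1$.

Fix $i<k$. For $Y\in\mathcal V^{(i)}$, let $e$ be the coefficient of $D$ and, when $k_a>i$, let $e^a$ be the coefficient of $\partial_{z^a_{k_a-i}}$. Let $f,f^a$ be the corresponding coefficients of $Z\in\mathcal V^{(i)}$. Then
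$$[Y,Z]\equiv\sum_{k_a>i}(e^af-ef^a)\,\partial_{z^a_{k_a-i-1}}\mod\mathcal V^{(i)}.$$
So $Y$ has degree $\Delta_{i+1}$ if $e\ne0$, degree one if $e=0$ and some $e^a\ne0$, and degree zero otherwise.

Thus $\operatorname{Char}\mathcal V^{(i)}$ is the sub-bundle on which $e$ and all the $e^a$ vanish, which proves (a). It lies in $E_i$ and, for $i\geq1$, contains $E_{i-1}$. Hence $\operatorname{Char}\mathcal V^{(i)}_{i-1}=E_{i-1}$, which proves (b). If $i=k-1$ and $\Delta_k>1$, the ranks are those required in Definition 2.1, and the singular lines are those with $e=0$. The resolvent bundle is then $E_{k-1}$. This proves (c) and (d). ∎

**Definition 3.2** ([10]). A totally regular bundle $\mathcal V$ of derived length $k$ is a *Goursat bundle of type* $\tau=\operatorname{deccel}(\mathcal V)$ if

[i] it has the derived type of $\mathcal C(\tau)$;

[ii] each $\operatorname{Char}\mathcal V^{(i)}_{i-1}$ is an integrable sub-bundle of the same rank as for $\mathcal C(\tau)$, namely $m_{i-1}-1$;

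[iii] when $\Delta_k>1$, the bundle $\mathcal V^{(k-1)}$ determines an integrable Weber structure.

## 4. Characterisation of the partial prolongations

For a Goursat bundle $\mathcal V$ of derived length $k$, put
$$\mathcal K=\begin{cases}\mathcal R(\mathcal V^{(k-1)})&\text{if }\Delta_k>1,\\ \operatorname{Char}\mathcal V^{(k-1)}&\text{if }\Delta_k=1,\end{cases}\qquad\quad \hat M=\{p\in M:\mathcal V_p\not\subseteq\mathcal K_p\}.$$
In both cases $\mathcal K$ is integrable and $\operatorname{Char}\mathcal V^{(k-1)}\subseteq\mathcal K\subset\mathcal V^{(k-1)}$.

**Theorem 4.1** (Generalised Goursat normal form). *Let $\mathcal V\subset TM$ be a Goursat bundle of type $\tau$. Then $\hat M$ is open and dense, and $\mathcal V$ is equivalent near $p$ to an open piece of $\mathcal C(\tau)$ if and only if $p\in\hat M$. Conversely, every partial prolongation is a Goursat bundle.*

*Proof.* The converse is Proposition 3.1. By part (d) of that proposition and the equation $Dx=1$, the model has $\hat M=M$. Since $\mathcal K$ is defined invariantly, no equivalence exists at a point outside $\hat M$.

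The set $\hat M$ is clearly open. If $\mathcal V\subseteq\mathcal K$ held on a nonempty open set, the integrability of $\mathcal K$ would give $TM=\mathcal V^{(k)}\subseteq\mathcal K\subset\mathcal V^{(k-1)}$ there, which is false. So $\hat M$ is dense.

Now fix $p\in\hat M$. We work in a neighbourhood of $p$, shrinking it when necessary. By the Frobenius theorem, $\mathcal K$ has a first integral $x$ whose differential does not vanish on $\mathcal V_p$. Choose $X\in\mathcal V$ with $Xx=1$, and set
$$L_{-1}=0,\qquad L_i=\mathcal V^{(i)}\cap\ker dx\quad(0\le i\le k).$$
For $i\ge0$ we have $\mathcal V^{(i)}=\{X\}\oplus L_i$, so $L_i$ has rank $m_i-1$. Also $L_k=\ker dx$.

**Lemma 4.2.** *The bundles $L_0,\dots,L_{k-1}$ are integrable.*

*Proof.* Let $1\le i\le k-1$. By (2.1), $\operatorname{Char}\mathcal V^{(i)}\subseteq\mathcal K\subseteq\ker dx$. Hence $\operatorname{Char}\mathcal V^{(i)}_{i-1}\subseteq L_{i-1}$. By [ii] the two ranks agree, so
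$$L_{i-1}=\operatorname{Char}\mathcal V^{(i)}_{i-1},$$
and this bundle is integrable.

It remains to treat $L_{k-1}$, which contains $\mathcal K$. If $\Delta_k>1$, both have rank $m_{k-1}-1$, so $L_{k-1}=\mathcal K$. If $\Delta_k=1$, then $\mathcal K$ has rank $m_{k-1}-2$ by [i] and Proposition 3.1(a). In that case $L_{k-1}$ is spanned by $\operatorname{Char}\mathcal V^{(k-1)}$ and one further vector field, so its brackets lie in $\mathcal V^{(k-1)}$. They also annihilate $x$, and therefore lie in $L_{k-1}$. ∎

By Lemma 4.2, $\mathcal V^{(i+1)}=\{X\}+L_i+[X,L_i]$ for $0\le i\le k-1$. For $Y\in L_i$ we have $[X,Y]x=X(0)-Y(1)=0$. Intersecting with $\ker dx$ therefore gives
$$L_{i+1}=L_i+[X,L_i],\qquad 0\le i\le k-1.\tag{4.1}$$
We also record that, for a first integral $f$ of $L_i$,
$$Y(Xf)=[Y,X]f,\qquad Y\in L_i.\tag{4.2}$$

For $0\le j\le k$, call a list of functions a *$j$-basis* if its members are first integrals of $L_{j-1}$ and their differentials at $p$ induce a basis of $(L_j/L_{j-1})_p^*$.

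**Lemma 4.3.** *Let $0\le j\le k-1$. If $F$ is a $(j+1)$-basis, then the list $XF$ of derivatives of its members can be extended to a $j$-basis.*

*Proof.* Let $f$ be a linear combination of the members of $F$ with constant coefficients. It is a first integral of $L_j$. If $Y\in L_{j-1}$, then $[Y,X]\in L_j$ by (4.1), and so $Y(Xf)=0$ by (4.2). Thus $XF$ consists of first integrals of $L_{j-1}$.

Suppose that $d(Xf)$ vanishes on $L_j$ at $p$. By (4.2), $df$ vanishes at $p$ on $[X,L_j]$ as well as on $L_j$. By (4.1) it vanishes on $(L_{j+1})_p$, so all the coefficients of $f$ are zero. Hence the differentials of the members of $XF$ are independent in $(L_j/L_{j-1})_p^*$.

Since $L_{j-1}$ is integrable, the Frobenius theorem supplies first integrals that complete them to a basis. ∎

We can now finish the proof of the theorem. Choose a $k$-basis $F_k$, again by the Frobenius theorem. For $j=k-1,\dots,0$, extend $XF_{j+1}$ to a $j$-basis $F_j$.

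The list $F_j$ has $\Delta_j$ members for $j\ge1$, and $F_0$ has $m_0-1=\Delta_1$ members. So exactly $\rho_j$ new functions are introduced in $F_j$ for $1\le j\le k$, and none in $F_0$. Call the new functions $z^1,\dots,z^q$, put $k_a=j$ if $z^a$ is introduced in $F_j$, and write $z^a_s=X^sz^a$ for $0\le s\le k_a$. Then $F_j$ consists of the functions $z^a_{k_a-j}$ with $k_a\ge j$.

The functions $x,F_k,\dots,F_0$ number $1+\operatorname{rank}L_k=\dim M$. A tangent vector at $p$ that annihilates $x$ lies in $L_k$. If it also annihilates $F_k$, it lies in $L_{k-1}$, and so on. If it annihilates all these functions, it lies in $L_{-1}=0$. Hence $x$ and the $z^a_s$ are coordinates near $p$.

The bundle $L_0$ has rank $q$ and annihilates every coordinate outside $F_0$. Therefore $L_0=\{\partial_{z^1_{k_1}},\dots,\partial_{z^q_{k_q}}\}$. Finally, $Xx=1$ and $Xz^a_s=z^a_{s+1}$ for $s<k_a$, so $X-D\in L_0$. We conclude that
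$$\mathcal V=\{X\}\oplus L_0=\{D\}\oplus L_0=\mathcal C(\tau).\qquad ∎$$

**Remark 4.1.** Only $x,z^1,\dots,z^q$ are found by integration, and they can be chosen before any differentiation is carried out. To see this, let $1\le j\le k-1$ and $Y\in L_j$. By (4.2), $Y$ annihilates $XF_{j+1}$ exactly when $[Y,X]\in L_j$. Since $L_j$ is integrable, this means $Y\in\operatorname{Char}\mathcal V^{(j)}$. So the common kernel in $L_j$ of the differentials of $XF_{j+1}$ is $\operatorname{Char}\mathcal V^{(j)}$, whatever choices were made earlier. The construction therefore reads as follows.

1. Choose a first integral $x$ of $\mathcal K$ and $X\in\mathcal V$ with $Xx=1$.
2. Choose $\rho_k$ first integrals of $\mathcal V^{(k-1)}\cap\ker dx$ which, together with $x$, are independent. Apply $X$ to each of them $k$ times.
3. For $1\le j\le k-1$, choose $\rho_j$ first integrals of $\operatorname{Char}\mathcal V^{(j)}_{j-1}$ whose differentials are independent on $\operatorname{Char}\mathcal V^{(j)}$. Apply $X$ to each of them $j$ times.

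This is the algorithm of [11], where its correctness is deduced from the proof in [10].

We close with an example in which $\hat M\neq M$.

*Example 4.1.* Marino's control system is shown to be a Goursat bundle in [10, Example 4.2], but the equivalence is not written out there. On $\mathbb R^7$, with coordinates $t,x_1,\dots,x_4,u_1,u_2$, it is
$$\mathcal V=\{Z,\partial_{u_1},\partial_{u_2}\},\qquad Z=A+u_2B+h\,\partial_{x_3},$$
where $h=u_1-x_1-u_2x_2$ and
$$A=\partial_t+x_2\partial_{x_1}+x_3\partial_{x_2}+x_1\partial_{x_3},\qquad B=\partial_{x_4}+x_3\partial_{x_1}+x_1\partial_{x_2}+x_2\partial_{x_3}.$$
We have $\mathcal V^{(1)}=\{A,B,\partial_{x_3},\partial_{u_1},\partial_{u_2}\}$, with
$$[A,B]=0,\qquad[\partial_{x_3},A]=\partial_{x_2},\qquad[\partial_{x_3},B]=\partial_{x_1}.$$
So $\mathcal V$ is a Goursat bundle of type $\langle0,2\rangle$ with $\mathcal K=\{A,B,\partial_{u_1},\partial_{u_2}\}$. The normal form holds precisely where $h\ne0$.

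Let $S$ be the cyclic shift $(x_1,x_2,x_3)\mapsto(x_2,x_3,x_1)$, and put $G=\exp(-tS-x_4S^2)$. The three components of $w=G\,(x_1,x_2,x_3)^T$ are independent first integrals of $\mathcal K$. They satisfy $Zw=hg$, where $g$ is the third column of $G$. Near a point with $h\ne0$, choose $i$ with $g_i\neq0$ and set $X=Z/(hg_i)$. Contact coordinates are then
$$x=w_i,\qquad z^a_0=w_a,\qquad z^a_1=g_a/g_i,\qquad z^a_2=X(g_a/g_i)\qquad(a\ne i).$$

## References

Statement numbers in [10] refer to the arXiv version.

[1] R.L. Bryant, *Some Aspects of the Local and Global Theory of Pfaffian Systems*, Ph.D. thesis, University of North Carolina, Chapel Hill, 1979.

[2] L.G. Bushnell, D.M. Tilbury, S.S. Sastry, Extended Goursat normal forms with applications to nonholonomic motion planning, *Proc. 32nd IEEE Conference on Decision and Control*, 1993.

[3] J.N. Clelland, T.J. Klotz, P.J. Vassiliou, Dynamic feedback linearization of control systems with symmetry, arXiv:2103.05078.

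[4] R.B. Gardner, W.F. Shadwick, The GS algorithm for exact linearization to Brunovský normal form, *IEEE Trans. Automat. Control* **37** (1992), 224–230.

[5] L.R. Hunt, R. Su, G. Meyer, Design for multi-input nonlinear systems, in *Differential Geometric Control Theory*, Birkhäuser, 1983, 268–298.

[6] B. Jakubczyk, W. Respondek, On linearization of control systems, *Bull. Acad. Polon. Sci. Sér. Sci. Math.* **28** (1980), 517–522.

[7] T.J. Klotz, P.J. Vassiliou, Quotients of invariant control systems, arXiv:2508.01038.

[8] W. Pasillas-Lépine, W. Respondek, Contact systems and corank one involutive subdistributions, *Acta Appl. Math.* **69** (2001), 105–128; arXiv:math/0004124.

[9] W. Respondek, W. Pasillas-Lépine, Extended Goursat normal form: a geometric characterization, in *Nonlinear Control in the Year 2000*, Lecture Notes in Control and Information Sciences **259**, Springer, 2001, 323–338.

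[10] P.J. Vassiliou, A constructive generalised Goursat normal form, *Differential Geom. Appl.* **24** (2006), 332–350; arXiv:math/0404377.

[11] P.J. Vassiliou, Efficient construction of contact coordinates for partial prolongations, *Found. Comput. Math.* **6** (2006), 269–308; arXiv:math/0406234.

[12] K. Yamaguchi, Contact geometry of higher order, *Japan. J. Math.* **8** (1982), 109–176.
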